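\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{condL}{Condition L}
\newtheorem*{condR}{Condition R}
\newtheorem*{condP}{Condition P}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Po}{\mathtt P_\omega}
\newcommand{\Eo}{\mathtt E_\omega}
\newcommand{\RR}{\mathcal R_\omega}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbb I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Knudsen billiard in a random tube]{A short proof of the quenched
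invariance principle for the Knudsen billiard in a random tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle flies along straight lines in a stationary ergodic random tube
and is reflected from the wall according to the cosine law. Comets, Popov,
Sch\"utz and Vachkovskaia proved that, if the projected jump has a finite
averaged second moment, then the motion along the axis satisfies a quenched
invariance principle. We give a short proof under the same assumptions.
We minimize the Dirichlet energy among functions which are a Birkhoff sum
along the axis plus a stationary term. One inequality shows that the
minimizer exists, that the diffusion constant is positive, and that the
environment seen from the particle is ergodic. The form of the minimizer
leaves no corrector estimates to be proved. The continuous-time result and
the criteria for finiteness of the second moment are recovered as well.
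\end{abstract}

\maketitle

\section{Introduction}

When a gas in a narrow pore is sufficiently rarefied, its molecules almost
never meet, and transport is governed by their collisions with the wall.
In Knudsen's model of this situation a molecule travels at unit speed, and
leaves the wall in a random direction whose density is proportional to the
cosine of the angle with the normal. The successive collision points form
the Knudsen random walk, and the motion itself is the Knudsen stochastic
billiard; see \cite{CPSV1} for the general theory. A long rough pore is
modelled by a tube whose shape is stationary and ergodic along its axis.

Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV2} showed that in almost
every such tube the axial coordinate of the particle rescales to Brownian
motion. This theorem is the input for their derivation of Fick's law in
\cite{CPSV3}. We know of no proof other than the original one, and the
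purpose of this paper is to give a simpler one.

For reversible walks in random media, the standard method is to compare
the walk with a martingale. It goes back to \cite{Koz,KV,DFGW}, and its
quenched form was developed in \cite{BB,MP,BP}, among other works. One
adds to the coordinate function a corrector that makes it harmonic, and
then proves that the corrector is sublinear. On $\Z$, sublinearity comes
from the ergodic theorem; see the survey \cite{Bis}, and \cite{GP} for a
refinement of the invariance principle on $\Z$ with unbounded jumps.
In a tube the state space is a random surface, and a corrector is defined
only almost everywhere on it. In \cite{CPSV2} its gradient is obtained
from a potential--solenoidal decomposition, and the corrector is rebuilt
from the gradient along paths. It is then sampled at auxiliary random
reference points. The increments between these points are shown to be
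square integrable and centred, and the walk is compared with the nearest
reference point.

We reverse the order: we prescribe the growth first, and obtain
harmonicity afterwards. Cut the wall into cells of unit length, and
consider only functions whose value at a point of the $n$th cell is
\[
 A(\omega)+A(\theta_1\omega)+\dots+A(\theta_{n-1}\omega)
 +g(\text{environment seen from the point}),
\]
with $A$ and $g$ square integrable. By Birkhoff's theorem, such a function
evaluated along the walk is $n\,\IE A$ up to a negligible error. The key
observation is that, when $g$ has zero mean on each cell, the Dirichlet
energy dominates the $L^2$ norms of both $A$ and $g$
(Lemma~\ref{l_key}). So these functions form a Hilbert space, on which the
slope $\IE A$ is a continuous functional. The element of slope one with
least energy is the harmonic function that we need.

Several ingredients are borrowed. The martingale strategy, the use of a
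local Doeblin bound, the use of the ergodic theorem along the axis, and
the absorption argument in Step~2 of Section~\ref{s_main} are all present
in \cite{CPSV2}. Hilbert spaces of functions with stationary increments
are standard for lattice models \cite{Bis}, and minimizing energy at a
given mean slope is the Dirichlet principle of homogenization theory
\cite{JKO}. What we add is the explicit class of functions above and the
coercivity of the energy on it. Together they replace both the
construction and the analysis of the corrector. No result of \cite{CPSV2}
is used.

The paper has the following plan. Section~\ref{s_results} describes the
model and states the results. In Section~\ref{s_env} we introduce the
environment viewed from the particle and construct the harmonic function.
The proof of the main theorem is completed in Section~\ref{s_main}.
Sections~\ref{s_moment} and~\ref{s_cont}, which it does not need, deal
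with the second moment and with continuous time.

\section{Notation and results}
\label{s_results}

The setting is that of \cite{CPSV2}. Let $d\ge2$, let $e$ be the first
coordinate vector of $\R^d=\R\times\R^{d-1}$, and let $\Lambda$ be the
closed ball of radius $\widehat M$ about the origin of $\R^{d-1}$. We write
$|\cdot|$ for Lebesgue measure of the appropriate dimension, and $dv$ for
surface measure on the unit sphere $\Sph$.

Let $(\omega_\alpha,\alpha\in\R)$ be a process whose values are open
subsets of $\Lambda$ with Lipschitz boundary, and whose paths are
continuous for the distance $|B\triangle B'|$. Its law $\IP$, with
expectation $\IE$, is stationary and ergodic under the shifts
$(\theta_s\omega)_\alpha=\omega_{\alpha+s}$, $s\in\R$. The \emph{tube} is
the set $\omega=\{(\alpha,u):u\in\omega_\alpha\}$, assumed nonempty, open
and connected. Thus $\theta_s\omega=\omega-se$. Denote by $\nu=\nu^\omega$
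the $(d-1)$-dimensional Hausdorff measure on $\partial\omega$, and by
$\nn(x)$ the inner unit normal. The set $\RR$ of \emph{regular} points
consists of those $x$ at which $\partial\omega$ is continuously
differentiable and $|\nn(x)\cdot e|\ne1$.

\begin{condL}
There are constants $\tilde\eps,\tilde L>0$ such that, $\IP$-a.s., for
every $x\in\partial\omega$ the set $\omega$ coincides, in the ball of
radius $\tilde\eps$ about $x$ and in suitable orthonormal coordinates,
with the region above the graph of an $\tilde L$-Lipschitz function.
\end{condL}

\begin{condR}
$\IP$-a.s., $\nu(\partial\omega\setminus\RR)=0$.
\end{condR}

From $x\in\RR$, the \emph{Knudsen random walk} $(\xi_k)_{k\ge0}$ chooses a
direction $v\in\Sph$ with density $\gamma_d\,(v\cdot\nn(x))^+$, where
$\gamma_d$ is the normalizing constant. It then jumps to the first point
$\mathsf h_x(v)$ at which the ray from $x$ in direction $v$ meets
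$\partial\omega$ again. Equivalently \cite{CPSV1}, its transition density
with respect to $\nu$ is
\[
 K(x,y)=\gamma_d\,
 \frac{\bigl((y-x)\cdot\nn(x)\bigr)\bigl((x-y)\cdot\nn(y)\bigr)}
 {\|x-y\|^{d+1}}
\]
if $x,y\in\RR$ and the open segment between them lies in $\omega$, and
$K(x,y)=0$ otherwise. This kernel is symmetric, and it is unchanged when
$\omega$, $x$ and $y$ are translated together. We write $K^{(j)}$ for the
$j$-step density, and $\Po^x$, $\Eo^x$ for the law and expectation of the
walk started at $x$ in the fixed tube $\omega$.

\begin{condP}
There are constants $N,\eps_0,\delta>0$ such that, $\IP$-a.s., any
$x,y\in\RR$ with $|(x-y)\cdot e|\le2$ can be joined as follows. For some
$0\le n\le N-1$ there are sets $B_1,\dots,B_n\subset\partial\omega$ with
$\nu(B_i)\ge\delta$ such that, with $B_0=\{x\}$ and $B_{n+1}=\{y\}$, we
have $K\ge\eps_0$ on $B_i\times B_{i+1}$ for $i=0,\dots,n$.
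\end{condP}

For $n\in\Z$ define the \emph{cell}
$\CC_n=\CC_n^\omega=\{x\in\partial\omega:n\le x\cdot e<n+1\}$, and put
$\ZZ=\IE\,\nu(\CC_0)$. We have $0<\ZZ<\infty$ by Lemma~\ref{l_cells}
below. The averaged second moment of the projected jump is
\[
 \langle b\rangle=\frac1\ZZ\,\IE\int_{\CC_0}
 \Eo^x\bigl[((\xi_1-\xi_0)\cdot e)^2\bigr]\,d\nu(x).
\]
Disintegrating $\nu$ over the first coordinate and using stationarity, one
sees that $\ZZ$ and $\langle b\rangle$ are the constants $\ZZ$ and
$\langle b\rangle_\IQ$ of \cite{CPSV2}.

Let $Z^{(m)}$ be the polygonal interpolation of
$k/m\mapsto m^{-1/2}\xi_k\cdot e$. Convergence of processes is understood
in $C[0,\infty)$. The main result is Theorem~2.1 of \cite{CPSV2}.

\begin{theo}
\label{t_main}
Assume Conditions L, P, R and $\langle b\rangle<\infty$. There is a
constant $\sigma>0$ such that, for $\IP$-a.e.\ $\omega$ and every
$x\in\RR$, the law of $\sigma^{-1}Z^{(m)}$ under $\Po^x$ converges to that
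of standard Brownian motion as $m\to\infty$.
\end{theo}

The \emph{Knudsen stochastic billiard} $(X_t)_{t\ge0}$ with initial
position $x_0$ and direction $v_0$ moves at unit speed, first to
$\xi_0=\mathsf h_{x_0}(v_0)$ and then along the polygonal line
$\xi_0,\xi_1,\dots$. Put $\hat Z^{(s)}_t=s^{-1/2}X_{st}\cdot e$ and
\[
 \lambda=\frac{\gamma_d|\Sph|\,\IE|\omega_0|}{\ZZ}
 =\frac{\pi^{1/2}\,\Gamma(\frac{d+1}2)\,d}{\Gamma(\frac d2+1)}
 \cdot\frac{\IE|\omega_0|}{\ZZ}.
\]

\begin{theo}
\label{t_cont}
Under the same assumptions, let $\hat\sigma=\sigma\lambda^{-1/2}$. For
$\IP$-a.e.\ $\omega$ and all $(x_0,v_0)$ with
$\mathsf h_{x_0}(v_0)\in\RR$, the process $\hat\sigma^{-1}\hat Z^{(s)}$
converges in law to standard Brownian motion as $s\to\infty$.
\end{theo}

This is Theorem~2.2 of \cite{CPSV2}. The constant is printed there as
$\sigma\lambda^{-1}$, evidently a misprint, since the time change in its
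proof also gives $\sigma\lambda^{-1/2}$. Finally, we recover
Propositions~2.1 and~2.2 of \cite{CPSV2}.

\begin{prop}
\label{p_moment}
Assume Conditions L, P, R. If $d\ge3$, then $\langle b\rangle<\infty$. If
$d=2$ and $\omega$ a.s.\ contains a fixed strip of positive width parallel
to $e$, then $\langle b\rangle=\infty$.
\end{prop}

\section{Environment viewed from the particle and the harmonic function}
\label{s_env}

\subsection{Cells}

We begin with a reduction that lets us work with integer shifts only.
For an ergodic measurable flow on a probability space with separable
$L^2$, the map $\theta_a$ is ergodic for all but countably many $a$
\cite{PS}. (If a nonconstant $f$ is $\theta_a$-invariant, the Fourier
expansion of $s\mapsto f\circ\theta_s$ yields an eigenfunction of the flow
with frequency in $\frac{2\pi}a(\Z\setminus\{0\})$. Eigenfunctions with
different frequencies are orthogonal, so only countably many frequencies
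occur.) This applies here, because the process has continuous paths in a
separable metric space.

Choose such an $a\in(0,1]$ and dilate $\R^d$ by the factor $1/a$. The
cosine law is scale invariant, the hypotheses persist with other
constants, and the conclusions for the two tubes are equivalent. So from
now on
\[
 T:=\theta_1\quad\text{is ergodic under }\IP .
\]

Conditions L and P enter the proof of Theorem~\ref{t_main} only through
the next lemma.

\begin{lmm}
\label{l_cells}
There are constants $c,\rho>0$ such that, $\IP$-a.s.,
$c\le\nu(\CC_n)\le N/\rho$ for all $n$, and
\begin{equation}
\label{doeblin}
 \sum_{j=1}^N K^{(j)}(x,y)\ge\rho
 \qquad\text{for all regular }x\in\CC_0,\ y\in\CC_1 .
\end{equation}
\end{lmm}

\begin{proof}
The projection of $\omega$ on the axis is a nonempty interval with a
translation invariant law, so it is a.s.\ equal to $\R$. Since the
sections are bounded, there is $x\in\partial\omega$ with
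$x\cdot e=n+\frac12$. By Condition~L, $\CC_n$ contains a Lipschitz graph
through $x$ over a $(d-1)$-dimensional ball of radius
$\min(\tilde\eps,\frac12)(1+\tilde L^2)^{-1/2}$. This gives the lower
bound. Integrating over the sets of Condition~P gives
$K^{(n+1)}(x,y)\ge\eps_0(\eps_0\delta)^n$ for some $n\le N-1$, whence
\eqref{doeblin}. Integrating \eqref{doeblin} over $y\in\CC_1$ gives the
upper bound for $n=1$, and so for every $n$ by stationarity.
\end{proof}

\subsection{Environment viewed from the particle}

Write $[x]=\lfloor x\cdot e\rfloor$ for the index of the cell containing
$x$. We view the tube from the current cell. That is, we set
\[
 \mathfrak S=\{(\omega,x):x\in\CC_0^\omega\},\qquad
 \pi(\omega,x)=\bigl(T^{[x]}\omega,\,x-[x]e\bigr)\in\mathfrak S,\qquad
 \eta_k=\pi(\omega,\xi_k).
\]
Let $\IQ$ be the probability measure $\ZZ^{-1}\IP(d\omega)\nu^\omega(dx)$
on $\mathfrak S$. Let $\bP$, with expectation $\bE$, be the law of
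$(\omega,\xi_0,\xi_1,\dots)$ when $\eta_0=(\omega,\xi_0)$ has law $\IQ$.
Reversibility takes the form of a mass transport identity
(cf.\ \cite[Chapter~8]{LP}).

\begin{lmm}
\label{l_rev}
Suppose that $H(T\omega,x-e,y-e)=H(\omega,x,y)$ for all $\omega,x,y$. If
$H\ge0$, or if $H(\omega,\xi_0,\xi_1)$ is integrable, then
$\bE H(\omega,\xi_0,\xi_1)=\bE H(\omega,\xi_1,\xi_0)$.
\end{lmm}

\begin{proof}
It is enough to consider $H\ge0$. Since $T^n$ preserves $\IP$,
\[
 \IE\int_{\CC_0\times\CC_n}H(\omega,x,y)K(x,y)\,d\nu(x)\,d\nu(y)
 =\IE\int_{\CC_{-n}\times\CC_0}H(\omega,x,y)K(x,y)\,d\nu(x)\,d\nu(y).
\]
Sum over $n\in\Z$ and use the symmetry of $K$.
\end{proof}

Taking $H=f(\pi(\omega,y))$ shows that $\eta_1$ has law $\IQ$. By the
Markov property, the map
\[
 \Theta(\omega,\xi_0,\xi_1,\dots)
 =(T^n\omega,\ \xi_1-ne,\ \xi_2-ne,\ \dots),\qquad n=[\xi_1],
\]
therefore preserves $\bP$. Note that $\eta_k=\eta_0\circ\Theta^k$.

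\subsection{Functions with stationary increments}

For $A\in L^2(\IP)$, define the two-sided Birkhoff sums by $S_0A=0$ and
$S_{n+1}A-S_nA=A\circ T^n$, $n\in\Z$. Given also $g\in L^2(\IQ)$, we call
\begin{equation}
\label{ansatz}
 F(\omega,x)=S_{[x]}A(\omega)+g(\pi(\omega,x)),\qquad x\in\partial\omega,
\end{equation}
the \emph{admissible function} with data $(A,g)$. It satisfies
$F(T\omega,x-e)=F(\omega,x)-A(\omega)$. Hence its increments
\[
 D_kF=F(\omega,\xi_{k+1})-F(\omega,\xi_k)=(D_0F)\circ\Theta^k
\]
form a stationary sequence under $\bP$. Define the \emph{energy} and the
\emph{slope} of $F$ by
\[
 \mathcal E(F)=\bE(D_0F)^2\in[0,\infty],\qquad \ell(F)=\IE A .
\]
We need two examples. The coordinate $x\cdot e$ has data $A=1$,
$g=x\cdot e$, so its slope is $1$ and its energy is $\langle b\rangle$.
For bounded $f$ on $\mathfrak S$, the function $f\circ\pi$ has data
$(0,f)$, slope $0$ and finite energy.

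Let $\bar g(\omega)$ be the $\nu$-average of $g(\omega,\cdot)$ over
$\CC_0$. By Lemma~\ref{l_cells}, the map $g\mapsto\bar g$ is bounded from
$L^2(\IQ)$ to $L^2(\IP)$, and $L^2(\IP)\subset L^2(\IQ)$. We say that $F$
is \emph{centred} if $\bar g=0$. Any admissible $F$ can be centred by
subtracting $\bar g(\omega)$, which replaces its data by
\begin{equation}
\label{centring}
 (A+\bar g\circ T-\bar g,\ g-\bar g)
\end{equation}
and changes neither its increments nor its slope.

\begin{lmm}
\label{l_key}
Every centred admissible function $F$ satisfies
\[
 c^2\,\IE A^2+c\,\ZZ\int g^2\,d\IQ\le\frac{\ZZ N^3}{\rho}\,\mathcal E(F).
\]
\end{lmm}

\begin{proof}
For $x\in\CC_0$ and $y\in\CC_1$,
\[
 F(\omega,y)-F(\omega,x)=A(\omega)+g(T\omega,y-e)-g(\omega,x).
\]
As $F$ is centred, the three terms on the right are orthogonal in
$L^2(\CC_0\times\CC_1,\nu\otimes\nu)$. Discarding the middle one, we get
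\[
 c^2A(\omega)^2+c\int_{\CC_0}g(\omega,x)^2\,d\nu(x)
 \le\int_{\CC_0\times\CC_1}\bigl(F(\omega,y)-F(\omega,x)\bigr)^2
 \,d\nu(x)\,d\nu(y).
\]
By \eqref{doeblin}, the expectation of the right-hand side is at most
\[
 \frac\ZZ\rho\sum_{j=1}^N
 \bE\bigl(F(\omega,\xi_j)-F(\omega,\xi_0)\bigr)^2
 =\frac\ZZ\rho\sum_{j=1}^N\bE(D_0F+\dots+D_{j-1}F)^2
 \le\frac\ZZ\rho\sum_{j=1}^Nj^2\,\mathcal E(F). \qedhere
\]
\end{proof}

\begin{lmm}
\label{l_erg}
The map $\Theta$ is ergodic under $\bP$.
\end{lmm}

\begin{proof}
Let $B$ be an invariant event and $f(\eta_0)=\bP[B\mid\eta_0]$. By the
Markov property, $f(\eta_k)=\bP[B\mid\omega,\xi_0,\dots,\xi_k]$, which
tends to $\one_B$ in $L^1$. But $\bE|f(\eta_k)-\one_B|$ does not depend on
$k$, so $f(\eta_0)=f(\eta_1)=\one_B$ a.s. Thus $f\circ\pi$ has zero
energy. Lemma~\ref{l_key} and \eqref{centring} give $f=\bar f$ and
$\bar f\circ T=\bar f$ a.s. Since $T$ is ergodic, $f$ is a.s.\ constant.
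\end{proof}

\subsection{Construction of the harmonic function}

\begin{prop}
\label{p_harm}
If $\langle b\rangle<\infty$, there is an admissible function $\Phi$ with
\[
 \ell(\Phi)=1,\qquad 0<\mathcal E(\Phi)<\infty,\qquad
 \bE[D_0\Phi\mid\eta_0]=0 .
\]
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of centred admissible functions of finite
energy, with the scalar product $\bE[D_0F\,D_0F']$. It is a Hilbert space.
Indeed, by Lemma~\ref{l_key} the product is nondegenerate, and the data of
a Cauchy sequence $(F_j)$ converge in $L^2(\IP)\times L^2(\IQ)$ to the
data of a centred admissible function $F$. Along a subsequence the data
converge a.e., so $D_0F_j\to D_0F$ $\bP$-a.s. Since $(D_0F_j)$ is Cauchy
in $L^2(\bP)$, it converges to $D_0F$ in $L^2(\bP)$.

By the same lemma, $\ell$ is continuous on $\mathcal H$. The closed
hyperplane $\{\ell=1\}$ is nonempty, since it contains the centred version
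of $x\cdot e$. Let $\Phi$ be its element of least norm. Then $\Phi\ne0$,
and $\Phi$ is orthogonal to $\ker\ell$. For bounded $f$, the centred
version of $f\circ\pi$ belongs to $\ker\ell$, so
\[
 0=\bE\bigl[D_0\Phi\,\bigl(f(\eta_1)-f(\eta_0)\bigr)\bigr]
 =-2\,\bE[D_0\Phi\,f(\eta_0)].
\]
The second equality is Lemma~\ref{l_rev} for
$H=(\Phi(\omega,y)-\Phi(\omega,x))f(\pi(\omega,y))$. As $f$ is arbitrary,
$\bE[D_0\Phi\mid\eta_0]=0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t_main}}
\label{s_main}

We use the Lindeberg--Feller theorem for martingales in the following
form \cite[Section~7.7]{D}. Let $(M_k,\mathcal F_k)$ be a square
integrable martingale with increments $\Delta_k=M_{k+1}-M_k$. Suppose
that, almost surely as $m\to\infty$,
\[
 \frac1m\sum_{k<m}E[\Delta_k^2\mid\mathcal F_k]\to\sigma^2>0,\qquad
 \frac1m\sum_{k<m}E\bigl[\Delta_k^2\,\one\{|\Delta_k|>\eps\sqrt m\}
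 \mid\mathcal F_k\bigr]\to0\quad\text{for all }\eps>0 .
\]
Then the polygonal interpolation of $k/m\mapsto m^{-1/2}M_k$ converges in
law to $\sigma W$, where $W$ is a standard Brownian motion.

Let $\Phi$ be given by Proposition~\ref{p_harm}, with data $(A,g)$, and put
\[
 \sigma^2=\mathcal E(\Phi),\qquad M_k=\Phi(\omega,\xi_k).
\]
In the first two steps we work under $\Po^x$, for $\IQ$-a.e.\
$(\omega,x)$. By Fubini's theorem, any $\bP$-almost sure statement is
available under these laws.

\smallskip
\emph{Step 1: the martingale.}
By Proposition~\ref{p_harm}, the Markov property and the stationarity of
$(\eta_k)$, the process $(M_k)$ is a square integrable martingale. For
integers $R\ge0$, let
\[
 q_R(\eta_0)=\bE\bigl[(D_0\Phi)^2\,\one\{|D_0\Phi|>R\}\mid\eta_0\bigr].
\]
The corresponding conditional moment of $\Delta_k=D_k\Phi$ is
$q_R(\eta_k)$. By Lemma~\ref{l_erg},
$m^{-1}\sum_{k<m}q_R(\eta_k)\to\int q_R\,d\IQ$ a.s. This limit equals
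$\sigma^2$ for $R=0$, and it tends to $0$ as $R\to\infty$. Both conditions
above follow, so the rescaled martingale converges to $\sigma W$. In
particular, with $M_m^*=\max_{k\le m}|M_k|$, the sequence $M_m^*/\sqrt m$
is tight.

\smallskip
\emph{Step 2: from the martingale to the walk.}
Let $h(\omega,x)=g(\omega,x)-x\cdot e$, so that $h\in L^2(\IQ)$. By
\eqref{ansatz},
\[
 M_k-\xi_k\cdot e=S_{[\xi_k]}(A-1)+h(\eta_k).
\]
Birkhoff's theorem controls both terms. Applied to $\Theta$, it shows that
the averages of $h(\eta_k)^2$ converge to a finite limit. Hence
$h(\eta_k)^2/k\to0$, and $\max_{k\le m}|h(\eta_k)|=o(\sqrt m)$ a.s.
Applied to $T$ and $T^{-1}$, it shows, since $\IE A=1$, that for every
$\eps\in(0,\frac12)$ there is $c_\eps(\omega)<\infty$ with
\[
 |S_n(A-1)|\le\eps|n|+c_\eps(\omega)\qquad\text{for all }n\in\Z .
\]
Put $U_m=\max_{k\le m}|M_k-\xi_k\cdot e|$. For $k\le m$ we have
$|[\xi_k]|\le M_m^*+U_m+1$. Therefore
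$U_m\le\eps(M_m^*+U_m)+o(\sqrt m)$, and so
\[
 U_m\le2\eps M_m^*+o(\sqrt m)\qquad\text{a.s.}
\]
Since $M_m^*/\sqrt m$ is tight and $\eps$ is arbitrary, $U_m/\sqrt m\to0$
in probability. Thus $Z^{(m)}$ converges in law to $\sigma W$.

\smallskip
\emph{Step 3: every regular starting point.}
For $\IP$-a.e.\ $\omega$ we have proved convergence from $\nu$-a.e.\ point
of $\CC_0$. Applying this to $T^n\omega$, $n\in\Z$, gives convergence from
$\nu$-a.e.\ point of $\partial\omega$. Now let $x\in\RR$ be arbitrary.
Under $\Po^x$ the point $\xi_1$ has a density with respect to $\nu$. By
the Markov property and dominated convergence, the rescaled projection of
$(\xi_{k+1})_{k\ge0}$ converges to $\sigma W$. Restoring the first step
shifts time by $1/m$ and adds an initial piece of size $O(m^{-1/2})$,
which does not change the limit. \qed

\begin{rem}
The proof never disintegrates $\nu$ into sections, and never uses the
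restriction $|\nn(x)\cdot e|\ne1$. It therefore applies unchanged to tubes
with vertical walls, a case outlined in the Appendix of \cite{CPSV2}. One
drops this restriction from the definition of $\RR$. In place of the
continuity of $\alpha\mapsto\omega_\alpha$, one assumes that the shift
flow is measurable and that $L^2(\IP)$ is separable.
\end{rem}

\subsection{Moments of the jump length}
\label{s_moment}

For $v\in\Sph\setminus\{\pm e\}$, let $v'$ be the component of $v$
orthogonal to $e$. For $z\in\omega$, let $r(z,v)$ be the length of the
connected component of $\omega\cap(z+\R v)$ that contains $z$. Clearly
$r(z,v)\le2\widehat M/\|v'\|$. Put $\Sigma_n=[n,n+1)\times\R^{d-1}$, and
write $\xi_1-\xi_0=JV$ with $J>0$ and $V\in\Sph$. The following is a
stationary version of a classical formula of integral geometry
\cite{San}.

\begin{lmm}
\label{l_chord}
For every measurable $\varphi\ge0$,
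\[
 \bE[J\varphi(J,V)]=\frac{\gamma_d}{\ZZ}\int_{\Sph}dv\;
 \IE\int_{\omega\cap\Sigma_0}\varphi(r(z,v),v)\,dz .
\]
\end{lmm}

\begin{proof}
Fix $v\neq\pm e$. For regular $x$ with $v\cdot\nn(x)>0$, let $I_x$ be the
open segment from $x$ to $\mathsf h_x(v)$. The map $(x,t)\mapsto x+tv$ on
$\partial\omega\times\R$ is Lipschitz, with Jacobian $|v\cdot\nn(x)|$. By
the area formula and Condition~R, the segments $I_x$ partition $\omega$ up
to a null set, and
\[
 \int_{\omega\cap\Sigma_0}\varphi(r(z,v),v)\,dz
 =\sum_{n\in\Z}\int_{\CC_n}(v\cdot\nn(x))^+\,\varphi(|I_x|,v)\,
 |I_x\cap\Sigma_0|\,d\nu(x).
\]
Take expectations. By stationarity, $(\CC_n,\Sigma_0)$ may be replaced by
$(\CC_0,\Sigma_{-n})$ in the $n$th term. The sum then becomes
$\IE\int_{\CC_0}(v\cdot\nn(x))^+\varphi(|I_x|,v)\,|I_x|\,d\nu(x)$.
Multiplying by $\gamma_d/\ZZ$ and integrating in $v$ gives
$\bE[J\varphi(J,V)]$, by the cosine law.
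\end{proof}

\begin{proof}[Proof of Proposition \ref{p_moment}]
The choice $\varphi(r,v)=r\,(v\cdot e)^2$ gives
\[
 \langle b\rangle=\frac{\gamma_d}{\ZZ}\int_{\Sph}(v\cdot e)^2\;
 \IE\Bigl[\int_{\omega\cap\Sigma_0}r(z,v)\,dz\Bigr]\,dv .
\]
This is at most a constant times $\int_{\Sph}\|v'\|^{-1}dv$, hence at most
a constant times $\int_0^\pi\sin^{d-3}t\,dt$, which is finite for
$d\ge3$. If $d=2$ and $\omega$ contains a strip of width $w$, then
$r(z,v)\ge w/\|v'\|$ in the strip. So $\langle b\rangle$ is at least a
positive constant times $\int_0^\pi(\cos^2t/\sin t)\,dt=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t_cont}}
\label{s_cont}

Lemma~\ref{l_chord} with $\varphi=1$ gives $\bE J=\lambda\in(0,\infty)$.
Let $\tau_k=\sum_{j<k}\|\xi_{j+1}-\xi_j\|$. By Lemma~\ref{l_erg},
$\tau_k/k\to\lambda$ $\bP$-a.s. As in Step~3, this holds $\Po^x$-a.s.\ for
$\IP$-a.e.\ $\omega$ and every $x\in\RR$.

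The initial flight from $x_0$ to $\xi_0$ does not affect the limit, so we
may assume that $X_0=\xi_0\in\RR$. Extend $k\mapsto\tau_k$ to $[0,\infty)$
by linear interpolation, and let $\tau^{-1}$ be the inverse function. With
$m=\lceil s\rceil$, we have the identity
\[
 \hat Z^{(s)}_t=\sqrt{m/s}\;Z^{(m)}_{\tau^{-1}(st)/m}\,.
\]
Almost surely, $\tau^{-1}(st)/m\to t/\lambda$ uniformly for $t$ in compact
sets. By Theorem~\ref{t_main} and the continuity of composition,
$\hat Z^{(s)}$ converges in law to $(\sigma W_{t/\lambda})_{t\ge0}$, which
has the law of $\hat\sigma W$. \qed

\end{document}
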